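# An exponential Weyl law for Poincaré–Steklov and Neumann–Poincaré eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact exponential rate of the eigenvalues of the Poincaré–Steklov integral equation for every rational change of variable, of any degree. The same theorem gives the exact decay rate of the Neumann–Poincaré eigenvalues on analytic Jordan curves that are rational lemniscates or have a rational Riemann map on one side. The rate is a matrix analogue of condenser capacity, defined by harmonic maps into positive Hermitian matrices. We also prove that on every smooth Jordan curve other than a circle the eigenvalues are bounded below by a geometric progression.

## 1. Introduction

Let $R$ be a smooth increasing diffeomorphism of $I=[-1,1]$. The Poincaré–Steklov (PS) equation is

$$\lambda\ \mathrm{p.v.}\!\int_I\frac{u(t)\,dt}{t-x}-\mathrm{p.v.}\!\int_I\frac{u(t)\,dR(t)}{R(t)-R(x)}=\mathrm{const},\qquad u\in H^{1/2}_{00}(I).\tag{1}$$

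We list its eigenvalues $\lambda_n\ne1$, with multiplicity, by decreasing $|\log\lambda_n|$.

Its counterpart for a $C^{1,\alpha}$ Jordan curve $\Gamma$ is the Neumann–Poincaré (NP) operator, which we normalize so that the trivial eigenvalue is $1$. The other nonzero eigenvalues are $\pm\kappa_n$, with $\kappa_1\ge\kappa_2\ge\cdots$. Both spectra compare the Dirichlet integrals on the two sides of an interface.

### 1.1. Previous results

Bogatyrev solved (1) in elliptic functions for quadratic $R$; see [B1, §1.3]. For cubic $R$ with real critical values he reduced the antisymmetric eigenfunctions to transcendental equations in the moduli of pairs of pants [B1, B2]. I know of no asymptotic formula for general rational $R$.

For the NP operator, Jung and Lim [JL] give polynomial upper bounds under finite smoothness. Ando, Kang and Miyanishi [AKM] prove $\kappa_n\le Ce^{-\epsilon n}$ on analytic curves, and leave open whether their rate is optimal. In the other direction, Shapiro [Sh] proved that only the circle gives an operator of finite rank. Weyl laws are known in three dimensions, while [JKM] notes that precise planar asymptotics are not yet known. To my knowledge, exact rates were available only in explicitly solvable cases such as ellipses.

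### 1.2. New results

**Main Theorem.**

**(a)** *If $\Gamma$ is not a circle, there is $c>0$ with $\kappa_n\ge c^n$ for all $n$. If $R$ is not Möbius, there is $c>0$ with $|\lambda_n-1|\ge c^n$ for all $n$.*

**(b)** *For every rational $R$ of degree at least two,*
$$\lim_{n\to\infty}|\lambda_n-1|^{1/n}=e^{-1/\mathrm{Cap}}\in(0,1),$$
*where $\mathrm{Cap}$ is the capacity defined in (3).*

**(c)** *Let $\Gamma$ be analytic and not a circle. Suppose that its interior or exterior Riemann map is rational, or that a nonconstant rational function has modulus one on $\Gamma$. Then*
$$\lim_{n\to\infty}\kappa_n^{1/n}=e^{-1/\mathrm{Cap}}\in(0,1).$$

By (a) and [AKM], the eigenvalues of every noncircular analytic curve lie between two geometric progressions. The curves in (c) include those given by Laurent polynomials, so they are dense among smooth curves. I do not prove that the limit exists for every analytic curve.

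All three statements concern one operator. Let $\mathcal H=H^{1/2}(\mathbb T)/\mathbb C$, with $\|u\|^2=\sum|k||\hat u(k)|^2$. Let $P_\pm$ be the projections onto the spaces $\mathcal H_\pm$ of positive and negative frequencies. For an orientation-preserving quasisymmetric homeomorphism $\phi$ of $\mathbb T$, put
$$B_\phi f=P_-(f\circ\phi),\qquad f\in\mathcal H_+.$$
Let $b_n$ be the distance from $B_\phi$ to the operators of rank less than $n$.

**Theorem 1.** *If $\phi$ is not Möbius, then $b_n\ge c^n$ for some $c>0$ and all $n$.*

Say that $\phi$ has **finite type** if it is an analytic diffeomorphism and
$$G_1\circ\phi=G_2\quad\text{on }\mathbb T$$
for some nonconstant functions $G_1,G_2$ meromorphic near $\overline{\mathbb D}$. This is a meromorphic version of the matching problem of [EKS].

**Theorem 2.** *If $\phi$ has finite type, then*
$$N(t):=\#\{n:b_n\ge e^{-t}\}=\mathrm{Cap}(\phi)\,t+o(t)\qquad(t\to\infty).$$

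### 1.3. The capacity

Choose $r_1<r_2<1$ such that $\phi$ is conformal near $\{r_1\le|w|\le1\}$ and maps $\{r_1\le|w|<1\}$ into $\mathbb D$. Let $\chi(w)$ be smooth, equal to $0$ for $|w|\le r_1$ and to $1$ for $|w|\ge r_2$.

Let $Y=Y_1\sqcup Y_2$ be two copies of $\mathbb D$, with coordinates $z$ and $w$. Let $\tilde Y=\tilde Y_1\sqcup\tilde Y_2$ consist of slightly larger discs, and put $G=G_j$ on $\tilde Y_j$. A function $s=(f,g)$ on $\tilde Y$ assigns to $y\in\hat{\mathbb C}$ a vector in $\mathbb C^{G^{-1}(y)}$. We write $e_a$ for the basis vectors of this space. Since $w$ and $\phi(w)$ lie in the same fibre,

$$\nabla(f,g)=\big(df,\ dg-(f\circ\phi)\,d\chi\big)\tag{2}$$

is a connection. It is flat: on sheets near $\operatorname{supp}d\chi$, use $g-\chi\,f\circ\phi$ as a coordinate in place of $g$.

A **chart** at $y_0$ is a small disc about $y_0$, together with the sheets of $\tilde Y$ through $G^{-1}(y_0)\cap\overline Y$, in these flat coordinates. If a sheet is ramified, we pass to a root of $y-y_0$.

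A family $h(y)$ of Hermitian metrics on the fibres is **$t$-admissible** if it satisfies two conditions.

1. For $a\in\tilde Y\setminus Y$, the vector $e_a$ is orthogonal to the other basis vectors. Its length is $1$ if $a\in\tilde Y_1$ and $e^t$ if $a\in\tilde Y_2$.
2. In each chart, $h$ is a $W^{1,2}$ map into the symmetric space $\mathcal P_m$ of positive Hermitian $m\times m$ matrices.

In a chart, write $\Psi=h^{-1}dh=\Psi_1dy_1+\Psi_2dy_2$ and $|\Psi|^2=\operatorname{tr}(\Psi_1^2+\Psi_2^2)$. Define

$$\mathcal E(t)=\inf_{h\ t\text{-admissible}}\int_{\hat{\mathbb C}}|\Psi|^2\,dy_1dy_2,\qquad \mathrm{Cap}(\phi)=\lim_{t\to\infty}\frac{\mathcal E(t)}{8\pi t^2}.\tag{3}$$

Thus $\partial Y_1$ and $\partial Y_2$ act as condenser plates at potentials $0$ and $t$, coupled through (2).

The limit exists. The space $\mathcal P_m$ has nonpositive curvature, so $|\Psi|$ is convex along pointwise geodesic interpolation of metrics. Such interpolation changes $t$ linearly, so $\sqrt{\mathcal E}$ is convex. Now fix a smooth real function $\zeta$ on $\tilde Y$ that vanishes on $\tilde Y_1$ and near $\{|w|\le r_2\}$, and equals $1$ near $\tilde Y_2\setminus Y_2$. We regard functions on $\tilde Y$ also as diagonal matrices. The metric $e^{2t\zeta}$ gives $\mathcal E(t)=O(t^2)$.

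By Theorem 2, the capacity does not depend on the choices made.

### 1.4. Sources of the method

Arranging the values of a function along fibres into a vector is Bogatyrev's device [B1]. Scalar capacities govern $n$-widths and rational approximation in the work of Widom [W], Stahl, and Gonchar and Rakhmanov. Lemma 4 is a weak form of the asymptotic decoupling of harmonic bundles studied by Simpson and Mochizuki [M], with no assumption that eigenvalues are distinct. Lemma 6 is in the spirit of Demailly's holomorphic Morse inequalities. Section 3 combines Gonchar's ideas on rapid rational approximation with a Wronskian argument.

We use the standard theory of Sobolev and energy-minimizing maps into nonpositively curved spaces [KS].

## 2. Reduction to $B_\phi$

The operator $C_\phi u=u\circ\phi$ is bounded and invertible on $\mathcal H$, and it preserves the pairing $\int u\,dv$ [NS]. With $J=P_+-P_-$, this says $C_\phi^*JC_\phi=J$. Hence $T=C_\phi^*C_\phi$ satisfies $JTJ=T^{-1}$. So $\frac12(T+T^{-1})$ is the block-diagonal part of $T$, and

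$$\tfrac12(T+T^{-1})\big|_{\mathcal H_+}=1+2B_\phi^*B_\phi.\tag{4}$$

**Closed curves.** Let $\omega_+$ and $\omega_-$ map the inside and outside of $\mathbb T$ conformally onto the corresponding sides of $\Gamma$. Put $\phi=\omega_+^{-1}\circ\omega_-$. This map is Möbius only if $\Gamma$ is a circle.

By Poincaré's variational principle [KPS], the nontrivial NP eigenvalues are the critical values of
$$\frac{\|u\circ\phi\|^2-\|u\|^2}{\|u\circ\phi\|^2+\|u\|^2}.$$
Therefore (4) gives $\kappa_n=b_n/\sqrt{1+b_n^2}$.

Write $f^\#(w)=\overline{f(1/\bar w)}$. The curves in (c) give maps of finite type:

- If $\omega_-$ is rational, take $(G_1,G_2)=(\omega_+,\omega_-)$.
- If $\omega_+$ is rational, take $(\omega_+^\#,\omega_-^\#)$.
- If $r$ is rational and $|r|=1$ on $\Gamma$, take $(r\circ\omega_+,\ 1/(r\circ\omega_-)^\#)$.

**The PS equation.** Put $\jmath(w)=(w+w^{-1})/2$. Let $\phi$ be the orientation-preserving diffeomorphism with $R\circ\jmath\circ\phi=\jmath$. It commutes with complex conjugation, and it is Möbius only if $R$ is. For rational $R$ it has finite type, with $G_1=R\circ\jmath$ and $G_2=\jmath$.

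Identify $u$ with the odd function $v(e^{i\theta})=\operatorname{sgn}(\theta)\,u(\cos\theta)$. Modulo constants, the two integrals in (1) are $-i\pi Jv$ and $-i\pi C_\phi^{-1}JC_\phi v$. So (1) becomes $Tv=\lambda v$.

The unitary map $f\mapsto(f(w)-f(\bar w))/\sqrt2$ carries $\mathcal H_+$ onto the odd functions and commutes with $T+T^{-1}$. By (4), $|\lambda_n-1|=2\sqrt{\lambda_n}\,b_n$.

Thus Theorems 1 and 2 imply the Main Theorem.

## 3. Proof of Theorem 1

Since $\phi$ is not Möbius, it does not extend holomorphically to $\mathbb D$. Choose $l\ge0$ and $0<\eta<1/10$ with

$$\Big|\int_{\mathbb T}z^l\phi\,dz\Big|>12\pi\eta.\tag{5}$$

Fix an integer $\beta\ge2$ such that $\phi^{\pm1}$ are Hölder continuous with exponent $1/\beta$. Let $\mathcal A$ be the Banach algebra $C(\mathbb T)\cap H^{1/2}$.

We will choose $K$ large and then $L$ much larger. It suffices to reach a contradiction from
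$$b_{n+1}<\varepsilon:=e^{-Ln}$$
for arbitrarily large $n$. Constants in $O(\cdot)$ may depend on $K$ and $L$.

**Step 1: simultaneous approximation.** Put $k=Kn$ and
$$H_0=1,\qquad H_1=w,\qquad H_j=\exp\big(k(i^jw-1)\big)\quad(2\le j\le5).$$
We have $\|B_\phi f\|\le\varepsilon\|f\|$ on a subspace of codimension at most $n$. Choose a polynomial $p$ of degree at most $6n$, with $\max_{\mathbb T}|p|=1$, such that all six functions $pH_j$ lie in this subspace. Put $u_j=(pH_j)\circ\phi$.

Then $P_-u_j$ has $H^{1/2}$ norm $O(n\varepsilon)$ and $C^{1/\beta}$ norm $O(n)$. Comparing it with its Fejér mean of order $\lceil\varepsilon^{-\beta}\rceil$ shows that its supremum norm is $O(n\varepsilon\sqrt{\log(1/\varepsilon)})$. Hence $\|P_-u_j\|_{\mathcal A}\le\varepsilon^{1/2}$ for large $n$.

The curve $p(\mathbb T)$ has length $O(n)$. Comparing areas, we find $a$ with $|a|\le\varepsilon^{1/5}$ and $|p-a|\ge2\varepsilon^{1/2}$ on $\mathbb T$. Define
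$$g_0=u_0-P_-u_0-a,\qquad g_j=u_j-P_-u_j\quad(j\ge1).$$
These functions are holomorphic in $\mathbb D$, are bounded by $2$, and have $C^{1/\beta}(\overline{\mathbb D})$ norms $O(n)$. Also $\|g_j-u_j\|_{\mathcal A}\le2\varepsilon^{1/5}$.

**Step 2: a lower bound for $g_0$.** On $\mathbb T$ we have
$$|g_0-(p-a)\circ\phi|\le\tfrac12|(p-a)\circ\phi|.$$
By the argument principle, $g_0$ has at most $6n$ zeros in $\mathbb D$.

Let $w_\nu\in\mathbb T$ be nearest points to the roots of $p-a$. Since $\max_{\mathbb T}|p-a|\ge1/2$,
$$|p(w)-a|\ge\tfrac12\prod_\nu\big(|w-w_\nu|/4\big)\qquad(w\in\mathbb T).$$
Let $q$ be the monic polynomial whose roots are the zeros of $g_0$ and the points $\phi^{-1}(w_\nu)$, the latter taken $\beta$ times. Then $|q/g_0|\le C^n$ on $\mathbb T$, with $C$ depending only on $\phi$. By the maximum principle the same bound holds in $\mathbb D$.

By Cartan's lemma, $|q|\ge(\eta/2e)^{\deg q}$ outside finitely many discs whose radii sum to at most $\eta$. Merging discs if necessary, we may assume their closures are disjoint. Choose $K$, depending only on $\phi$ and $\eta$, so that $|g_0|\ge e^{-k}$ outside these discs.

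**Step 3: small Wronskians.** For $2\le j\le5$ put
$$W_j=g_0(g_0g_j'-g_jg_0')-ki^jg_j(g_0g_1'-g_1g_0').$$
Cauchy's formula writes $W_j(z)$ as a sum of terms $\int_{\mathbb T}a_1a_2a_3\,da_4$. Here $a_1$ is the Cauchy kernel, whose $\mathcal A$ norm is $O((1-|z|)^{-1})$, and the other factors are among the $g$'s. These terms are bounded multilinear forms on $\mathcal A$.

If each $g$ is replaced by the corresponding $u$, the sum is zero. Indeed, the pairing is invariant under $\phi$, and the Wronskian expression vanishes identically for the triple $p,\ wp,\ pH_j$. Hence
$$|W_j|\le n^{O(1)}\varepsilon^{1/10}\qquad\text{for }|z|\le\varrho:=1-\varepsilon^{1/10}.$$

**Step 4: a bounded continuation of $\phi$.** Let $D$ be $\{|z|\le\varrho\}$ with the discs of Step 2 removed. On $D$ put
$$r=\frac{g_1}{g_0},\qquad Z_j=\frac{g_j}{g_0H_j(r)},\qquad\text{so that}\qquad Z_j'=\frac{W_j}{g_0^3H_j(r)}.$$
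For $|z|=\varrho$ we have $g_j(z)-u_j(z/\varrho)=O(n\varepsilon^{1/(10\beta)})$. Take $L>200\beta K$. Then, uniformly as $n\to\infty$:

- $r(z)-\phi(z/\varrho)\to0$ and $Z_j\to1$ on $D\cap\{|z|=\varrho\}$;
- $Z_j'\to0$ on the part of $D$ where $|r|\le5$.

Every point of $D$ is joined to $\{|z|=\varrho\}$ by a path in $D$ of length at most $3$. Follow such a path from the circle. As long as $|r|\le5$, we have $|Z_j|\ge1/2$, so $|H_j(r)|\le4e^k$. This gives $\operatorname{Re}(i^jr)\le3$ for all four values of $j$, and hence $|r|\le3\sqrt2<5$. By continuity, $|r|<5$ throughout $D$.

Apply Cauchy's theorem to $z^lr$ on $D$. The boundaries of the removed discs contribute at most $10\pi\eta$. The missing arcs of $\{|z|=\varrho\}$ have total length at most $2\pi\eta$. Letting $n\to\infty$ contradicts (5). ∎

## 4. The extremal metric

We first replace $Y_j$ by the disc of radius $\rho_j$, with $\rho=(\rho_1,\rho_2)$ near $(1,1)$. This defines $\mathcal E_\rho$ and $\mathrm{Cap}_\rho$. Put $\sigma_j=G(\partial Y_j)$ and $\sigma=\sigma_1\cup\sigma_2$.

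Call $\rho$ **generic** if $\sigma$ contains no critical value of $G$, and any two local branches of $\sigma$ through a point either cross transversally, or coincide and belong to the same $\sigma_j$.

Almost every $\rho$ is generic. To see this, consider the complex curve $\{G(a)=G(b)\}$. For $a\in\tilde Y_1$ and $b\in\tilde Y_2$, apply Sard's theorem to $(|a|,|b|)$. For $a,b$ in the same disc, components on which $a/b$ is constant give only coinciding branches. On the other components, apply Sard's theorem to $|a|$ along the real curve $|a|=|b|$.

Fix a generic $\rho$ until §5.4. Let $\Sigma$ be a nonempty finite set containing the crossings and critical values, and put $\delta=\operatorname{dist}(\cdot,\Sigma)$. We may assume $\infty\notin\sigma\cup\Sigma$. Constants $C,c>0$ do not depend on $t\ge1$. Local formulas use a conformal coordinate, and global norms use the spherical metric.

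Put $\Phi=h^{-1}\partial h$. Its $h$-adjoint is $\Phi^*=h^{-1}\bar\partial h$. Let $F=[\Phi,\Phi^*]$. Matrix norms are Hilbert–Schmidt norms relative to $h$, so $|\Psi|^2=4|\Phi|^2$. Direct differentiation gives
$$4\bar\partial\Phi=\operatorname{div}\Psi+2F.$$
Where $h$ is harmonic, that is, where $\operatorname{div}\Psi=0$, we obtain

$$\bar\partial\Phi=\tfrac12[\Phi,\Phi^*],\qquad \partial\bar\partial|\Phi|^2=|\partial\Phi|^2+\tfrac14|F|^2.\tag{6}$$

**Lemma 3.** *The infimum $\mathcal E_\rho(t)$ is attained by a continuous metric $h=h_t$. It is smooth and harmonic off $\sigma\cup\Sigma$, and smooth up to $\sigma\setminus\Sigma$ from each side. There is $\alpha\in(0,1)$ such that*
$$|\Psi|\le Ct\,\delta^{\alpha-1},\qquad \|F\|_{L^q}\le C_qt\quad\text{for }1<q<\frac2{2-\alpha}.$$

*Proof.* **Existence.** Fix $t$ and take a minimizing sequence. For $b\in\tilde Y_2$ the section $e_b$ is flat. So $\log|e_b|_h$ has gradient at most $|\Psi|$, and it equals $t$ outside $Y_2$. It is therefore bounded in $W^{1,2}(\tilde Y_2)$.

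By (2), the function
$$a\mapsto\log\Big(1+|e_a|_h^2+\sum_{b\in Y_2,\ G(b)=G(a)}\big(|e_b|_h^2-e^{2t}\big)_+\Big)$$
has gradient bounded in $L^2(\tilde Y_1)$. By the previous bound, the function itself is bounded in $L^2(\tilde Y_1\setminus Y_1)$. Hence it is bounded in $W^{1,2}(\tilde Y_1)$.

The same argument applies to the dual metric, with the two discs exchanged. So $\log h$ is bounded in $L^2$ in every chart. Rellich's theorem and lower semicontinuity give a minimizer.

**Energy decay.** In an unramified chart, admissibility means that $h$ lies in
$$\mathcal K_i=\{h:he_i=c_ie_i\},\qquad c_i\in\{1,e^{2t}\},$$
wherever sheet $i$ is outside $Y$. Each $\mathcal K_i$ is totally geodesic.

Let $\Pi_i$ replace the $i$-th row and column of $h$ by those of $c_i\,\mathrm{Id}$. Restricting Hermitian forms to a hyperplane does not increase Hilbert–Schmidt norms. So $\Pi_i$ is a $1$-Lipschitz retraction onto $\mathcal K_i$. It preserves every $\mathcal K_j$, and therefore
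$$\operatorname{dist}\Big(h,\bigcap_{i\in\mathcal I}\mathcal K_i\Big)\le2\sum_{i\in\mathcal I}\operatorname{dist}(h,\mathcal K_i).$$

Take small concentric discs $D_r\subset D_{2r}\subset D_{4r}$ and put $A=D_{4r}\setminus D_r$. Let $\mathcal I$ consist of the sheets that leave $Y$ somewhere over $D_{2r}$. Each of them is outside $Y$ over a fixed proportion of $A$. Poincaré's inequality and the last display give a constant matrix $h_0\in\bigcap_{i\in\mathcal I}\mathcal K_i$ with
$$\int_A\operatorname{dist}(h,h_0)^2\le Cr^2\int_A|\Psi|^2.$$
Interpolate along geodesics between $h_0$ on $D_r$ and $h$ outside $D_{2r}$. The result is admissible, so $\int_{D_r}|\Psi|^2\le C\int_A|\Psi|^2$. Adding $C\int_{D_r}|\Psi|^2$ to both sides and iterating gives

$$\int_{D_r}|\Psi|^2\le Ct^2r^{2\alpha}.\tag{7}$$

A ramified chart carries no constraint. There $h$ minimizes among equivariant maps. By uniqueness for the Dirichlet problem it minimizes among all maps, so (7) holds there too, after decreasing $\alpha$. Morrey's lemma now shows that $h$ is continuous. It is smooth and harmonic off $\sigma\cup\Sigma$.

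**Estimates up to $\sigma$.** Near a point of $\sigma\setminus\Sigma$, straighten $\sigma$ conformally to the real axis. On the two sides, $h$ takes values in totally geodesic submanifolds $\mathcal P^\pm$, which are intersections of some of the $\mathcal K_i$. On a half-disc, the map $H(y)=(h(y),h(\bar y))$ minimizes energy in $\mathcal P^+\times\mathcal P^-$, with free boundary on the diagonal of $\mathcal P^+\cap\mathcal P^-$.

A continuous energy minimizer with free boundary on a smooth submanifold is smooth up to that boundary and meets the submanifold orthogonally [GJ, HL]. Our submanifold is totally geodesic. Writing $\nabla$ here for the Levi-Civita connection, we get on the real axis
$$\partial_2|dH|^2=2\langle\nabla_1\partial_2H,\partial_1H\rangle-2\langle\nabla_1\partial_1H,\partial_2H\rangle=0.$$
By (6), the even extension of $|dH|^2$ has Laplacian at least $c|F|^2$.

The branches of $\sigma$ cross transversally. So near any $y\notin\Sigma$ we can use this fact, or (6) itself, on a disc of radius comparable to $\delta(y)$. The mean value inequality, integration against a cutoff, and (7) give
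$$|\Psi(y)|^2+\int_{D(y,c\delta(y))}|F|^2\le Ct^2\delta(y)^{2\alpha-2}.$$
By Hölder's inequality, the integral of $|F|^q$ over $\{r<\delta<2r\}$ is at most $Ct^qr^{2-q(2-\alpha)}$. Sum over dyadic $r$. ∎

Fix $q$ as in Lemma 3.

**Lemma 4.** $\|F\|_{L^q}=o(t)$.

*Proof.* Lemma 3 bounds $F/t$ in a slightly higher $L^q$ space. So it suffices to prove convergence in measure, along a subsequence of any sequence $t\to\infty$.

Work off $\sigma\cup\Sigma$ and put $X=\Phi/t$, which is locally bounded in norm. By (6),

$$\partial\bar\partial|X|^2=|\partial X|^2+\frac{|F|^2}{4t^2}.\tag{8}$$

Hence $[X,X^*]=F/t^2\to0$ in $L^2_{\rm loc}$. Along a subsequence it tends to zero almost everywhere.

The first identity in (6) shows that the characteristic polynomial of $X$ has holomorphic coefficients. Along a further subsequence they converge locally uniformly. Off a discrete set, the limit polynomial locally has distinct holomorphic roots $\xi_a$, with constant multiplicities $m_a$.

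On a small disc there, let $E_a$ be the Riesz projection of $X$ for the eigenvalues near $\xi_a$. The function $\operatorname{tr}(E_aX)$ is holomorphic and tends to $m_a\xi_a$. Therefore
$$\operatorname{tr}(E_a\,\partial X)=\partial\operatorname{tr}(E_aX)\longrightarrow m_a\xi_a'.$$

At almost every point, all limits of $X$ in $h_t$-orthonormal bases are normal matrices. So $|X|^2\to\sum m_a|\xi_a|^2$, and the Gram matrix of the $E_a$ tends to $\operatorname{diag}(m_a)$. Bessel's inequality gives
$$\liminf|\partial X|^2\ge\sum m_a|\xi_a'|^2=\partial\bar\partial\sum m_a|\xi_a|^2.$$

Integrate (8) against a smooth cutoff $\omega\ge0$. The left side tends to $\int\omega\sum m_a|\xi_a'|^2$. By Fatou's lemma, the first term on the right already contributes at least this much. Hence $\int\omega|F|^2/t^2\to0$. ∎

### Curvature and flux

For a metric $k\in W^{1,p}_{\rm loc}$, $p>2$, define its curvature by
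$$\Theta(k)=-4\bar\partial(k^{-1}\partial k).$$
Then $\operatorname{tr}\Theta(k)=-\Delta\log\det k$, and $\Theta(ke^{-U})=\Theta(k)+\Delta U$ for scalar $U$.

Let $dA$ and $d\ell$ denote area and arc length. By Lemma 3, $\operatorname{div}\Psi=-\Xi\,d\ell|_\sigma$, where $\Xi$ is $h$-self-adjoint and $|\Xi|\le Ct\delta^{\alpha-1}$. The bound on $\Psi$ excludes any contribution from $\Sigma$. Thus

$$\Theta(h)=-2F\,dA+\Xi\,d\ell|_\sigma.\tag{9}$$

At a point of $\sigma\setminus\Sigma$, let $Q$ be the coordinate projection onto the sheets through $\partial Y$. It is $h$-orthogonal, by continuity of $h$.

The variation $h\mapsto e^{\tau\xi^\dagger}he^{\tau\xi}$, where $\dagger$ is the conjugate transpose, changes the energy at the rate
$$4\operatorname{Re}\int\operatorname{tr}(\Psi\cdot d\xi)=4\operatorname{Re}\int_\sigma\operatorname{tr}(\Xi\xi)\,d\ell.$$
It is admissible when $\xi$ involves only interior sheets. Hence

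$$(1-Q)\,\Xi\,(1-Q)=0.\tag{10}$$

**Lemma 5.** *Put $\mu_j=\frac1{4\pi}\int_{\sigma_j}\operatorname{tr}\Xi\,d\ell$. Then $\mu_2=-\mu_1=\mathrm{Cap}_\rho\,t+o(t)$.*

*Proof.* Taking $\xi=\mathrm{Id}$ in the variation formula gives $\mu_1+\mu_2=0$.

Now take $\xi=\zeta$, the function from §1.3. The varied metric is $(t+\tau)$-admissible. By (10), the only nonzero diagonal entries of $\Xi$ belong to boundary sheets. So
$$\mathcal E_\rho(t+\tau)\le\mathcal E_\rho(t)+16\pi\mu_2\tau+O(\tau^2)$$
for both signs of $\tau$. Since $\mathcal E_\rho$ is convex, $\mathcal E_\rho'(t)=16\pi\mu_2$. Convexity and (3) also give $\mathcal E_\rho'(t)/t\to16\pi\,\mathrm{Cap}_\rho$. ∎

Put $\psi=\log^+(|z|/\rho_1)$ on $\tilde Y_1$ and $\psi=\log^+(|w|/\rho_2)$ on $\tilde Y_2$. Sheets on which $\psi\ne0$ are orthogonal to all the others. Therefore
$$\Theta(he^{\mp2\tau\psi})=\Theta(h)\pm2\tau\Delta\psi.$$
Here $\Delta\psi\ge cQ\,d\ell|_\sigma$, and $\operatorname{tr}\Delta\psi$ has mass $2\pi$ on each $\sigma_j$.

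By (10),
$$|\langle\Xi v,v\rangle|\le2|\Xi||Qv||v|\le2c\tau|Qv|^2+C\tau^{-1}|\Xi|^2|v|^2.$$
So the scalar measure
$$\nu_\tau=2|F|\,dA+\min\big(|\Xi|,\,C|\Xi|^2/\tau\big)\,d\ell|_\sigma$$
satisfies

$$\Theta(he^{-2\tau\psi})\ge-\nu_\tau,\qquad\Theta(he^{2\tau\psi})\le\nu_\tau.\tag{11}$$

Let $\|\nu_\tau\|_q$ be the sum of the $L^q$ norms of its two densities. Lemma 4 and dominated convergence give

$$\|\nu_\tau\|_q\le Ct,\qquad\text{and}\qquad\|\nu_\tau\|_q/t\to0\ \text{ as }\min(t,\tau/t)\to\infty.\tag{12}$$

By the Sobolev and trace embeddings, such measures lie in $W^{-1,p}$ for some $p>2$. Their potentials therefore lie in $W^{1,p}$ and are Hölder continuous, with norms at most $C\|\nu_\tau\|_q$.

## 5. Counting singular values

We now show that the flux $\mu_2$ counts singular values up to an error $o(t)$.

Suppose $k\in W^{1,p}_{\rm loc}$, $p>2$, and $\Theta(k)$ is a measure. Since $k$ is continuous, the Leibniz rule applies, and the usual computations give two facts.

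- If $\Theta(k)\ge0$, then $uk^{-1}u^\dagger$ is subharmonic for every holomorphic row vector $u$. For smooth $k$ the converse also holds.
- For smooth compactly supported sections $v$,

$$4\int|\bar\partial v|_k^2=4\int|\partial v+k^{-1}(\partial k)v|_k^2-\int\langle\Theta(k)v,v\rangle_k.\tag{13}$$

### 5.1. A local dimension bound

**Lemma 6.** *Let $k$ be such a metric of rank $m$ on $\mathbb D$, with $\Theta(k)\ge0$, and let $0<r<1$. In the space of holomorphic maps $s:\mathbb D\to\mathbb C^m$ there is a subspace of codimension at most*
$$\frac1{4\pi}\operatorname{tr}\Theta(k)(\mathbb D)+2m+1$$
*on which*
$$\int_{|y|<r}|s|_k^2\le C_r\int_{r<|y|<1}|s|_k^2.$$
*The constant $C_r$ depends only on $r$.*

*Proof.* Choose $r<r'<r''<1$. Mollifying $k^{-1}$ preserves the subharmonicity property above. The mollified metrics converge locally uniformly, so the positive measures $-\Delta\log\det k$ converge weakly. We may therefore assume that $k$ is smooth on $\{|y|\le r''\}$. This changes the norms by a factor at most $2$ and increases the curvature mass by at most $1$.

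Take a smooth radial map $\mathbb C\to\{|y|<r''\}$ with nondecreasing radial profile, which is the identity for $|y|\le r'$ and has constant modulus for $|y|\ge1$. Pull back the Hermitian bundle and its Chern connection by this map. The Jacobian is nonnegative, so the curvature remains nonnegative. It vanishes for $|y|\ge1$.

On $\{|y|>1\}$ the connection is a sum of flat unitary connections $d-ia\,d\theta$. For $|y|>2$, let each $a$ vary monotonically with $|y|$ to a neighbouring integer, in the direction that gives nonnegative curvature. The bundle then extends over $\infty$.

A unitary connection on a Riemann surface defines a holomorphic structure. We have thus obtained a semipositive holomorphic bundle $V$ on $\hat{\mathbb C}$. It agrees with the original bundle on $\{|y|<r'\}$, and
$$\deg V\le\frac1{4\pi}\operatorname{tr}\Theta(k)(\mathbb D)+m+1.$$

The anticanonical bundle of the round sphere is positive. So the Kodaira–Hörmander estimate [D, Chapter VIII] gives $H^1(V)=0$ and $\|v\|\le C\|\bar\partial v\|$ for $v\perp H^0(V)$, with an absolute constant $C$. By Riemann–Roch, $\dim H^0(V)=\deg V+m$.

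Let $\omega$ be a cutoff equal to $1$ on $\{|y|\le r\}$ and supported in $\{|y|<r'\}$. The condition $\omega s\perp H^0(V)$ defines the required subspace. ∎

### 5.2. A space of holomorphic sections

Let $B_{jk}$ be the Laurent coefficient of $w^{-j}$ in $\phi^k$. Integrating over $|w|=r_2$ gives

$$|B_{jk}|\le\vartheta^{j+k}\qquad(j,k\ge1)\tag{14}$$

for some $\vartheta<1$. We keep $\rho_1,\rho_2>\sqrt\vartheta$. Regard $Bf=P_-(f\circ\phi)$ as an operator $H^2(Y_1)\to L^2(\partial Y_2)$, with normalized measures. Let $N_\rho(t)$ count its singular values that are at least $e^{-t}$.

Fix a large constant $M$ and put $n=\lceil Mt\rceil$. In orthonormal bases, the entries of $B$ with $\max(j,k)>n$ have absolute values summing to at most $e^{-2t}$.

For a polynomial $f$, extend $Bf$ smoothly to $\{|w|\le r_2\}$ by the formula
$$\chi\,f\circ\phi-(1-P_-)(f\circ\phi).$$
Let
$$S=\{s=(f,g):\ g=Bf+p,\ \ f,p\text{ polynomials of degree at most }n\}.$$
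Then $\dim S=2n+2$, and every $s\in S$ is holomorphic in flat coordinates. Put
$$\|s\|_1^2=\|f\|^2,\qquad\|s\|_2^2=e^{2t}\big(\|Bf\|^2+\|p\|^2\big),\qquad\|s\|^2=\|s\|_1^2+\|s\|_2^2.$$

Write $s_1=f$ and $s_2=e^tg$. Outside $Y_j$, the function $s_j$ is a Laurent polynomial with exponents in $[-n,n]$, up to an error of at most $e^{-t}\|s\|$. Hence

$$|s_j|\le C\sqrt n\,e^{n\psi}\|s\|\quad\text{on }\tilde Y_j\setminus Y_j,\tag{15}$$

$$\|s\|_j^2\le Cn\int_{\tilde Y_j\cap\{0<\psi<1/n\}}|s_j|^2+Ce^{-2t}\|s\|^2.\tag{16}$$

Put $\hat h=he^{-2n\psi}$.

**Lemma 7.** *On a subspace $S_0\subset S$ of codimension $o(t)$,*
$$\int_{\hat{\mathbb C}}|s|_{\hat h}^2\,dA\le e^{o(t)}\|s\|^2.$$

*Proof.* Take $\tau=t^2$. Let $[\cdot,\cdot]\le1$ be the chordal distance, let $dA$ be spherical area, and put
$$U(y)=\frac1{2\pi}\int\log\frac{[y,x]}{[y,\infty]}\,(\nu_\tau+dA)(dx).$$
By (12), $U=-a\log[y,\infty]+o(t)$ uniformly, where $0\le a=o(t)$. By (11), the metric $k=he^{2\tau\psi+U}$ satisfies $\Theta(k)\le-dA$ on $\mathbb C\setminus\Sigma$.

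Let $S_0$ consist of the sections that vanish to order greater than $a+1$ at the centre of the chart at $\infty$. Its codimension is $o(t)$.

For $s\in S_0$ put $v=\omega(\tau\psi)s$, where $\omega$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. Identity (13) comes from Stokes' theorem for a frame-independent one-form, so it applies to $v$ on the whole sphere. The points of $\Sigma\cup\{\infty\}$ contribute nothing, because this one-form is square integrable near them. Thus
$$\int|v|_k^2\,dA\le4\int|\bar\partial v|_k^2.$$

The form $\bar\partial v$ is supported on sheets with $0<\psi<t^{-2}$, over points away from $\infty$. By (15), the right side is at most $e^{o(t)}\|s\|^2$. Since $U\ge-o(t)$, this controls the sheets in $Y$. The remaining sheets are controlled directly by (15). ∎

### 5.3. The count for generic radii

**Lemma 8.** *Let $\epsilon>0$. If $M$ is large enough, then for all large $t$ and for $j=1,2$ there is a subspace $S_j\subset S$ with*
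$$\operatorname{codim}S_j\le n+\mu_j+\epsilon t,\qquad\|s\|_j^2<\tfrac12\|s\|^2\quad(0\ne s\in S_j).$$

*Proof.* Let $m$ bound the number of sheets. By (12), we can choose $M$ so that $m\,\nu_n(\hat{\mathbb C})\le\epsilon t$ for large $t$.

Since $\operatorname{tr}F=0$, the measure $\frac1{4\pi}\operatorname{tr}\Theta(\hat h)$ is carried by $\sigma$. Its mass on $\sigma_j$ is $n+\mu_j$, and its density is at most $C_Mt\delta^{\alpha-1}$ in absolute value.

Cut $\sigma_j$ into short arcs at finitely many points, including all its crossings. Take tiny disjoint discs around these points, and disjoint thin neighbourhoods of the remaining arcs. This covers $\sigma_j$ by smooth Jordan domains $W_l$, independent of $t$, each relatively compact in an unramified chart. No point lies in more than two of them. If the discs are small enough, then

$$\frac1{4\pi}\sum_l\operatorname{tr}\Theta(\hat h)(W_l)\le n+\mu_j+\frac{\epsilon t}4.\tag{17}$$

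Choose compact sets $K_l\subset W_l$ whose union contains a neighbourhood of $\sigma_j$. Choose $\gamma>0$ so that $m\gamma$ times the number of domains is at most $\epsilon/4$.

Identify $W_l$ conformally with $\mathbb D$. Let $U\le0$ solve $\Delta U=\nu_n$ with zero boundary values, and put
$$k=\hat h\,e^{\Lambda},\qquad\Lambda=-U+\gamma t(1-|y|^2).$$
By (11), $\Theta(k)\ge0$. Moreover,

$$\frac1{4\pi}\operatorname{tr}\Theta(k)(W_l)\le\frac1{4\pi}\operatorname{tr}\Theta(\hat h)(W_l)+\frac m{4\pi}\nu_n(W_l)+m\gamma t.\tag{18}$$

On $K_l$ we have $\Lambda\ge2ct$ for some $c>0$. By (12), the functions $\Lambda/t$ are equicontinuous on $\overline{\mathbb D}$, and they vanish on the boundary. So there is $r<1$, independent of $t$, with $K_l\subset\{|y|<r\}$ and $\Lambda\le ct$ for $|y|\ge r$. On the subspace given by Lemma 6,

$$\int_{K_l}|s|_{\hat h}^2\le Ce^{-ct}\int_{W_l}|s|_{\hat h}^2.\tag{19}$$

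Let $S_j$ consist of the $s\in S_0$ that lie in all these subspaces. By (17) and (18), its codimension is at most $n+\mu_j+\epsilon t$ for large $t$. By (16), (19) and Lemma 7, we have $\|s\|_j^2\le e^{-c't}\|s\|^2$ on $S_j$, for some $c'>0$. ∎

**Upper bound.** For nonzero $s\in S_2$ we have $\|s\|_2<\|s\|_1$. So the map $s\mapsto f$ is injective on $S_2$, and $\|Bf\|\le e^{-t}\|f\|$ on its image. This image has dimension at least $n+2-\mu_2-\epsilon t$.

Add to it the functions divisible by $z^{n+1}$. We obtain a subspace of $H^2(Y_1)$ of codimension at most $\mu_2+\epsilon t$, on which $\|B\|\le e^{-t}+e^{-2t}$. Hence
$$N_\rho(t-1)\le\mu_2+\epsilon t.$$

**Lower bound.** Since $\mu_1=-\mu_2$, the space $S_1\cap\{p=0\}$ has dimension at least $\mu_2-\epsilon t$. On it, $\|f\|\le e^t\|Bf\|$. Hence
$$N_\rho(t)\ge\mu_2-\epsilon t.$$

By Lemma 5, for every generic $\rho$,

$$N_\rho(t)/t\longrightarrow\mathrm{Cap}_\rho.\tag{20}$$

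### 5.4. Proof of Theorem 2

In orthonormal bases, $B_\phi$ has matrix $\sqrt{j/k}\,B_{jk}$. The operator counted by $N_\rho$ has matrix $\rho_2^{-j}\rho_1^{-k}B_{jk}$. By (14), truncating either matrix to $j,k\le Ct$ changes it by at most $e^{-2t}$, with $C$ independent of $\rho$.

Let $0<\epsilon<1/4$. The truncated matrices differ by diagonal factors. If $\rho$ is close enough to $(1,1)$ and $t$ is large, these factors change singular values by a factor at most $e^{\epsilon t}$. Hence
$$N_\rho\big((1-2\epsilon)t\big)\le N(t)\le N_\rho\big((1+2\epsilon)t\big).$$

A metric that is admissible for smaller discs is admissible for larger ones, with the same energy. So $\mathrm{Cap}_\rho$ is nonincreasing in each radius. Choose generic $\rho^-$ and $\rho^+$ close to $(1,1)$, with both radii below $1$ and above $1$ respectively. By (20),
$$\liminf\frac{N(t)}t\ge(1-2\epsilon)\,\mathrm{Cap}_{\rho^-}\ge(1-2\epsilon)\,\mathrm{Cap}(\phi),$$
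$$\limsup\frac{N(t)}t\le(1+2\epsilon)\,\mathrm{Cap}_{\rho^+}\le(1+2\epsilon)\,\mathrm{Cap}(\phi).$$
Let $\epsilon\to0$. ∎

## 6. The capacity of Bogatyrev's pants

For the cubics studied in [B1], the capacity can be evaluated classically. There $R$ has real critical values $a_1,\dots,a_4$. The preimage of $[a_1,a_2]\cup[a_3,a_4]$ contains two ovals, which bound discs $D_2$ and $D_3$. The interval $I$ lies in the annulus $O$ between them. The map $R$ sends $O\setminus I$ conformally onto the pair of pants
$$\hat{\mathbb C}\setminus\big(I\cup[a_1,a_2]\cup[a_3,a_4]\big).$$
Let $\mathsf m$ be the extremal distance in these pants between $I$ and the union of the other two slits.

**Proposition 9.** *For these cubics, $|\lambda_n-1|^{1/n}\to e^{-4\pi\mathsf m}$. Equivalently, $\mathrm{Cap}=1/(4\pi\mathsf m)$.*

*Proof.* For real $u$ put $f(x)=\int_Iu(t)(t-x)^{-1}dt$. The squared norm of $u$ is a constant multiple of $\int_{\hat{\mathbb C}\setminus I}|f'|^2$. For $x\in O$, let $x_2\in D_2$ and $x_3\in D_3$ be the other two points of the $R$-fibre of $x$.

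Expanding the second kernel in (1) into partial fractions shows that the quadratic form of $T-1$ is a constant multiple of
$$\oint\big(f(x_2)+f(x_3)\big)\,df(x),$$
where the contour surrounds $I$. Move the contour to the two ovals.

On $\partial D_k$ we have $x_k=\bar x$, and $\oint_{\partial D_k}\bar f\,df=2i\int_{D_k}|f'|^2$. The other root stays in a compact subset of the other disc. So the remaining terms are compact relative to $\int_{D_2\cup D_3}|f'|^2$.

Up to constant factors and a bounded shift of index, the numbers $|\lambda_n-1|$ are therefore the squared singular values of the restriction of $df$ from $\hat{\mathbb C}\setminus I$ to $D_2\cup D_3$.

By Widom's theorem [W], the $n$-widths of this restriction in supremum norms have $n$-th roots tending to $e^{-2\pi\mathsf m}$. Moving the plates slightly gives the same limit in $L^2$ norms. ∎

## References

[AKM] K. Ando, H. Kang, Y. Miyanishi, *Exponential decay estimates of the eigenvalues for the Neumann–Poincaré operator on analytic boundaries in two dimensions*, J. Integral Equations Appl. 30 (2018), 473–489.

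[B1] A. B. Bogatyrev, *Integral equations PS-3 and moduli of pants*, arXiv:math/0611851.

[B2] A. B. Bogatyrev, *Pictorial representation for antisymmetric eigenfunctions of PS-3 integral equations*, arXiv:0711.1767.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[EKS] P. Ebenfelt, D. Khavinson, H. S. Shapiro, *An inverse problem for the double layer potential*, arXiv:math/0108200.

[GJ] R. Gulliver, J. Jost, *Harmonic maps which solve a free-boundary problem*, J. Reine Angew. Math. 381 (1987), 61–89.

[HL] R. Hardt, F.-H. Lin, *Partially constrained boundary conditions with energy minimizing mappings*, Comm. Pure Appl. Math. 42 (1989), 309–334.

[JKM] Y.-G. Ji, D. Kawagoe, Y. Miyanishi, *Precise eigenvalue asymptotics for electrostatic layer potential operators*, arXiv:2611.22269.

[JL] Y. Jung, M. Lim, *A decay estimate for the eigenvalues of the Neumann–Poincaré operator using the Grunsky coefficients*, Proc. Amer. Math. Soc. 148 (2020), 591–600.

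[KPS] D. Khavinson, M. Putinar, H. S. Shapiro, *Poincaré's variational problem in potential theory*, Arch. Ration. Mech. Anal. 185 (2007), 143–184.

[KS] N. Korevaar, R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993), 561–659.

[M] T. Mochizuki, *Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces*, J. Topol. 9 (2016), 1021–1073.

[NS] S. Nag, D. Sullivan, *Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle*, Osaka J. Math. 32 (1995), 1–34.

[Sh] H. S. Shapiro, *The Schwarz Function and Its Generalization to Higher Dimensions*, Wiley, 1992.

[W] H. Widom, *Rational approximation and $n$-dimensional diameter*, J. Approx. Theory 5 (1972), 343–361.
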